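\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{int}
\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\title{Positive-rate PCA with stationary Gibbs measures\\
need not approach equilibrium, even in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

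\begin{document}
\maketitle

\begin{abstract}
In every dimension $d\ge2$, we construct a probabilistic cellular automaton with strictly positive transition probabilities that has a stationary Gibbs measure, but whose distribution from a suitable initial configuration does not converge to the set of Gibbs measures. Both the rule and the interaction are shift-invariant and of finite range. This answers a question of Marcovici and Taati in the negative, already in the plane, where convergence is known for reversible particle systems. The automaton makes droplets of the low-temperature Ising model shrink to a prescribed place at prescribed times. It does so by modulating the update rates, following instructions stored in moving Gibbs states.
\end{abstract}

\section{Introduction}

A \emph{probabilistic cellular automaton} (PCA) on $\Sigma^{\ZZ^d}$, with $\Sigma$ finite, is given by a finite set $N\subseteq\ZZ^d$ and a stochastic matrix $\varphi\colon\Sigma^N\times\Sigma\to[0,1]$. In one step from a configuration $\xi$, the sites $x$ independently draw new symbols from $\varphi(\xi_{x+N},\cdot)$. We write $\Phi$ for the resulting kernel, and say that it has \emph{positive rates} if $\varphi>0$.

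Marcovici and Taati~\cite{MT} proved that a positive-rate PCA or interacting particle system (IPS) with a stationary Bernoulli measure converges to that measure from every initial condition. They asked whether, more generally, the existence of a stationary Gibbs measure forces convergence to the set of Gibbs measures of the same specification~\cite[Question~1]{MT}. We show that it does not.

\begin{theorem}[Failure of convergence to the Gibbs measures]\label{thm:main}
For every $d\ge2$, there are a $d$-dimensional positive-rate PCA $\Phi$ and a real-valued, shift-invariant, finite-range interaction such that:
\begin{enumerate}
\item[(i)] a shift-invariant Gibbs measure of the interaction is stationary for $\Phi$;
\item[(ii)] there are a configuration $\xi$ and a local function $\mathsf f$ such that $\nu(\mathsf f)=0$ for every Gibbs measure $\nu$ of the interaction, while $\limsup_{t\to\infty}(\Phi^t\mathsf f)(\xi)\ge1/2$.
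\end{enumerate}
In particular, $\delta_\xi\Phi^t$ has a weak limit point that is not a Gibbs measure of the interaction.
\end{theorem}

Earlier results on the question are affirmative. Holley's free energy method~\cite{Holley} applies to shift-invariant measures, and has been extended to non-reversible systems~\cite{Kunsch,DLR,JKu}. Without shift invariance, Holley and Stroock~\cite{HS} showed that the stationary measures of stochastic Ising models in dimensions one and two are Gibbs. Jahnel and K\"oppl~\cite{JKo} proved convergence from every initial condition for reversible IPS in these dimensions. The main case of Theorem~\ref{thm:main} is therefore $d=2$, and the other cases follow by stacking planes.

The mechanism is visible in the ordinary Ising model, if the update rates are allowed to depend on space and time.

\begin{theorem}[Steering by update rates]\label{thm:steer}
Consider the nearest-neighbour Ising model on $\ZZ^2$ at a sufficiently large integer inverse temperature, with the sampler of Section~\ref{sec:dyn}. There are deterministic update rates $a_t(x)$, taking two positive values, and an initial configuration from which the distribution of the sampler has a limit point that is not an Ising Gibbs measure.
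\end{theorem}

A minus droplet of size $R$ in the plus phase is expected to move by curvature, on the time scale $R^2$. We slow down the updates in a central box and speed them up around it. The droplet then survives in the box and is eroded elsewhere. We halve the box and repeat. The failure probabilities are summable over the scales, so a droplet of bounded size sits at the origin at a deterministic time. No planar Ising Gibbs measure looks like this, since all of them are shift-invariant~\cite{Aizenman,Higuchi}.

The first difficulty is that the ratio of the two rates is fixed. We thus need matching upper and lower bounds on the time scale, up to constant factors, at positive temperature and with inhomogeneous rates. The quasi-polynomial and polynomial mixing bounds of~\cite{LMST,GG} do not provide these. We use an exact identity, derived from K\"unsch's non-reversible Ising dynamics~\cite{Kunsch,GB}, as a lattice substitute for the first variation of length.

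The second difficulty is to produce the rates with a homogeneous rule that preserves a Gibbs measure. Space-time diagrams of G\'acs's fault-tolerant automaton~\cite{Gacs} are planar Gibbs states that can store any sequence. (Fault-tolerant automata are used in a similar way in~\cite{MiT} to obtain non-periodic Gibbs states.) We slide four such states past one another and slow down the updates where their readings nearly agree. All we know about the reading errors is that they have low density, and a sparse set of wrong rates could trap an interface. We show that errors that travel at unit speed cannot do so.

Apart from standard tools, the proofs quote three results: G\'acs's storage theorem, the mixing bound of~\cite{LMST}, and the Aizenman--Higuchi theorem. Section~\ref{sec:prelim} introduces the sampler. Sections~\ref{sec:static} and~\ref{sec:time} contain the equilibrium estimates and their dynamical consequences. Theorem~\ref{thm:steer} is proven in Section~\ref{sec:steer} and Theorem~\ref{thm:main} in Section~\ref{sec:pca}.

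\section{Preliminaries}\label{sec:prelim}

\subsection{Parameters and conventions}

The inverse temperature $\beta$ is a large integer. A \emph{scale} $R$ is a power of two that is sufficiently large in terms of $\beta$. We set
\[
z=e^{-2\beta},\qquad K=\beta^{100},\qquad \Lambda=4000,\qquad
T=\lceil\beta^{94}/z\rceil R^2,\qquad \ell=\lfloor c_0\log R\rfloor,
\]
where $c_0>0$ is an absolute constant fixed in Lemma~\ref{lem:small}. Constants $C,c>0$ depend on neither $\beta$ nor $R$, while $C_\beta$ may depend on $\beta$. We often use that $z\beta^C$ is small. A quantity is \emph{negligible} if it is at most $C_\beta R^C(Cz)^{\ell/C}$. This property survives polynomial union bounds, and implies a bound of $R^{-100}$.

Distances are in the maximum norm, $B_r=[-r,r]^2\cap\ZZ^2$, and $\partial_r=B_r\setminus B_{r-1}$. Paths and clusters of sites use nearest neighbours.

\subsection{Contours}

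We regard sites as unit squares, and call their sides \emph{edges} and their corners \emph{vertices}. A set of edges \emph{touches} a site if it contains one of its corners. For a finite even subgraph $\zeta$, let $\Int\zeta$ be the finite set of sites whose edge boundary is $\zeta$.

A spin configuration $\sigma\in\{\pm1\}^{\ZZ^2}$ determines the set $\eta$ of edges between opposite spins. Its connected components are the \emph{contours}. For a square $V$, the Ising measure $\pi_V$ with plus spins outside $V$ has weights proportional to $z^{|\eta|}$. The pure phases are $\pi^+=\pi_{\ZZ^2}$ and $\pi^-$. We write $\pi_V^S$ for $\pi_V$ conditioned to be minus on $S\cap V$, and $\pi^S=\pi^S_{\ZZ^2}$. A superscript $x$ denotes a spin flip at $x$.

A contour is \emph{large} if it has more than $\ell$ edges, and \emph{small} otherwise. Let $\Gamma$ be the union of the large contours, and $\Gamma^*$ the union of those with at least $\ell/5$ edges. At most $4^k$ contours of length $k$ contain a given vertex, and $\pi_V(\zeta\subseteq\eta)\le z^{|\zeta|}$ for every even subgraph $\zeta$. If $V$ has side at most $5R^3$, it follows that $\pi_V(\Gamma\ne\varnothing)$ is negligible and that
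\begin{equation}\label{eq:peierls}
\pi_V(|\Gamma^*|\ge k)\le(Cz)^k\prod_{|\gamma|\ge\ell/5}(1+C^{-|\gamma|})\le2(Cz)^k .
\end{equation}
Unless stated otherwise, $V$ is such a square, $\pi=\pi_V$, and $\|\cdot\|$ is the norm of $L^2(\pi)$.

\subsection{Scheduled dynamics}\label{sec:dyn}

Attach a hidden spin $h_e\in\{\pm1\}$ to the edge $e$ between sites $x$ and $y$, with weight $\exp(\beta'h_e(\sigma_x+\sigma_y))$, where $\cosh2\beta'=e^{2\beta}$. Summing over $h$ gives back the Ising weights. We also write $\pi$ for the joint measure.

A \emph{schedule} is a family of rates $a_t(x)\in\{z/K,z\}$, called \emph{slow} and \emph{fast}. The step from $t$ to $t+1$ first draws $h$ given $\sigma$. Then, for one unit of continuous time, each spin $\sigma_x$ is resampled at rate $a_t(x)$ from its conditional law given $h$. Let $P_t$ be the kernel of this step.

The new spin at $x$ depends only on the old spins at $x$ and its neighbours. The step is monotone and reversible for the Ising measures, also when some spins are frozen. We always couple such chains monotonically, using the same randomness.

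The spin at $x$ flips at rate $a_t(x)c_x(\sigma,h)$, where $c_x$ is the conditional probability of $-\sigma_x$. With $m_x=\min\{1,\pi(\sigma^x)/\pi(\sigma)\}$, we have
\begin{equation}\label{eq:rates}
m_x/8\le\pi(c_x\mid\sigma)\le m_x .
\end{equation}
Indeed, if two sides of $x$ are in $\eta$, their hidden spins both equal $-\sigma_x$ with probability $1/4$, and then $c_x\ge1/2$. The remaining cases follow by detailed balance. For a function $f$ of $\sigma$, put
\[
d_x(f)=\pi\big(m_x(f^x-f)^2\big),\qquad
\cD(f)=\sum_{x\in V}d_x(f),\qquad
\cE_t(f)=\sum_{x\in V}a_t(x)d_x(f).
\]
Let $(U_\alpha)_{0\le\alpha\le1}$ be the semigroup of the continuous part of step $t$, so that $P_tf=\pi(U_1f\mid\sigma)$. Let $\Delta_t(f)=\pi(f(f-P_tf))$.

\begin{lemma}[Dissipation in one step]\label{lem:step}
The operator $P_t$ is positive semidefinite. Both $\|U_\alpha f-f\|^2$ and $\|P_tf-f\|^2$ are at most $\Delta_t(f)$, and
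\[
c\,\cE_t(P_tf)\le\Delta_t(f)\le\|f\|^2-\|P_tf\|^2\le2\Delta_t(f).
\]
\end{lemma}

\begin{proof}
Since $\Delta_t(f)=\pi(f(f-U_1f))$, everything except the bound on $\cE_t$ follows from the spectral theorem. Let $1-\Pi_x$ and $1-\Pi_e$ be the projections that average over $\sigma_x$ and over $h_e$. For $u=U_1f$, the spectral theorem also gives $\sum_xa_t(x)\|\Pi_xu\|^2\le\Delta_t(f)$.

We now argue as in~\cite{AAV}. Obtain $P_tf$ from $u$ by averaging the hidden spins one at a time, and let $u_e$ be the function reached just before the turn of $e$. Then $\sum_e\|\Pi_eu_e\|^2=\|u\|^2-\|P_tf\|^2\le2\Delta_t(f)$. Since $\Pi_x$ commutes with $\Pi_e$ unless $e$ is a side of $x$,
\[
\|\Pi_xP_tf\|\le\|\Pi_xu\|+\sum_{e\text{ side of }x}\|\Pi_eu_e\|.
\]
Square, multiply by $a_t(x)\le1$ and sum. By~\eqref{eq:rates}, $d_x(P_tf)\le16\|\Pi_xP_tf\|^2$.
\end{proof}

\begin{lemma}[Relaxation within the minus phase]\label{lem:relax}
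Let $V$ be a square of side at least $\ell$ with minus boundary condition, or $\ZZ^2$ with the measure $\pi^-$. For any schedule, any $x\in V$ and any $t\ge\sqrt R$, the stationary chain and the chain started from all minus differ at $(x,t)$ with negligible probability.
\end{lemma}

\begin{proof}
Take a square $V'\subseteq V$ of side $m\in[\ell/3,\ell]$ containing $V\cap(x+B_{m/3})$. The chain started from all minus dominates the corresponding chain in $V'$ with minus boundary condition. By~\cite[Corollary~2]{LMST}, for $\beta>\beta_c$ the Glauber dynamics in a square of side $m$ with constant boundary condition has mixing time, and hence inverse spectral gap, at most $m^{C_\beta\log m}$. Here this is $R^{o(1)}$. By Lemma~\ref{lem:step}, each step in $V'$ contracts the norm of mean-zero functions by a factor $1-R^{-o(1)}$. So the chain in $V'$ is negligibly close to equilibrium at time $t$.

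The equilibrium marginals at $x$ in $V$ and $V'$ differ by at most the probability that a plus path joins $x$ to $V\setminus V'$. This is negligible by the Peierls bound. The claim follows from the monotone coupling.
\end{proof}

\section{Equilibrium estimates for large contours}\label{sec:static}

In this section, $f$ is an arbitrary function of $\sigma$. Let $\zeta_x$ be the union of the small contours touching $x$, and put
\[
g=\pi(f\mid\Gamma),\qquad g_x=\pi(f\mid\Gamma,\zeta_x),\qquad
\tilde d_x=\sum_{y\in V}2^{-|x-y|}d_y(f),\qquad \av X=\pi(g^2X).
\]

\subsection{Averaging out the small contours}

\begin{lemma}[Removal of small contours]\label{lem:small}
If $c_0$ is small enough, the following hold.
\begin{enumerate}
\item[(a)] $\big\|\pi(|g_x-g|\mid\Gamma)\big\|\le z\,\tilde d_x^{\,1/2}$ and $\|g_x-g\|^2\le R^{1/10}\tilde d_x$.
\item[(b)] $\|f-g\|^2\le R^{1/10}\cD(f)$.
\item[(c)] $d_x(g_x)\le d_x(f)$ and $\cD(g)\le CR^{1/10}\cD(f)$.
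\item[(d)] The probability $p_\Gamma(\gamma)$ that a small contour $\gamma$ is present, given $\Gamma$, satisfies
$|p_\Gamma(\gamma)-p_\varnothing(\gamma)|\le C(2z)^{|\gamma|}2^{-\dist(\gamma,\Gamma)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Erasing a contour.} For an even subgraph $\zeta$, let $D_\zeta f=\one_{\zeta\subseteq\eta}\,(f(\eta)-f(\eta\setminus\zeta))$. Flip the sites of $\Int\zeta$ in decreasing lexicographic order. The perimeter of the set not yet flipped never increases, so every intermediate configuration has at most $|\eta|$ edges. By Cauchy--Schwarz, $\|D_\zeta f\|^2\le|\zeta|^2\sum_{y\in\Int\zeta}d_y(f)$. If every component of $\zeta$ touches $x$, then
\begin{equation}\label{eq:erase}
\|D_\zeta f\|^2\le C^{|\zeta|}\tilde d_x .
\end{equation}

\emph{A recursion.} Given $\Gamma$, the small contours form a gas $\nu$ of vertex-disjoint polymers with weights $z^{|\gamma|}$. We use the Kirkwood--Salsburg equations~\cite{GK}. Suppose that a function $\delta$ of vertex sets satisfies $\delta(\varnothing)=0$ and, whenever $v\in U$ and $U'=U\setminus\{v\}$,
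\begin{equation}\label{eq:KS}
\Big|\delta(U)-\delta(U')+\sum_{\gamma\ni v,\ \gamma\cap U'=\varnothing}z^{|\gamma|}\delta(U'\cup\gamma)\Big|\le r(v),
\end{equation}
where $\gamma$ runs over the polymers allowed in $\nu$. Then
\begin{equation}\label{eq:KSsol}
|\delta(U)|\le2\cdot2^{|U|}\max_w2^{-\dist(w,U)}r(w).
\end{equation}
Indeed, we may assume $r>0$, and the best constant $M$ in place of the first factor $2$ satisfies $M\le M/2+M\sup_v\sum_{\gamma\ni v}(4z)^{|\gamma|}+1/2$.

Let $I_U$ indicate that no polymer meets $U$. Then $I_U=I_{U'}-\sum_\gamma\one_{\{\gamma\text{ present}\}}I_{U'}$, with $\gamma$ as in~\eqref{eq:KS}. Removing $\gamma$ shows that $\nu(I_U)$ makes the left side of~\eqref{eq:KS} vanish. The difference of these functions for $\Gamma$ and for $\varnothing$ therefore satisfies~\eqref{eq:KS} with $r(v)=C2^{-\dist(v,\Gamma)}$. Since $p_\Gamma(\gamma)=z^{|\gamma|}\nu(I_\gamma)$ for allowed $\gamma$, part (d) follows.

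In the same way, $\delta(U)=\nu(I_U(f-g))$ satisfies~\eqref{eq:KS} with
\[
r(v)=\sum_{\gamma\ni v}z^{|\gamma|/2}\,\nu\big((D_\gamma f)^2\big)^{1/2}.
\]
Let $U$ be the set of corners of $x$, and $\zeta$ a possible value of $\zeta_x$. Contours have at least four edges, so averaging over $\Gamma$ in~\eqref{eq:KSsol} and using~\eqref{eq:erase} gives
\[
\|\delta(U\cup\zeta)\|\le z^2C^{|\zeta|+1}\tilde d_x^{\,1/2}.
\]
On the event $\zeta_x=\zeta$,
\[
\nu(\zeta_x=\zeta)\,(g_x-g)=\nu(\one_{\zeta_x=\zeta}D_\zeta f)+z^{|\zeta|}\delta(U\cup\zeta).
\]
Moreover $z^{|\zeta|}2^{-|\zeta|-4}\le\nu(\zeta_x=\zeta)\le z^{|\zeta|}$, since in any such gas a vertex is free with probability at least $1/2$. Summing over $\zeta$, for which $|\zeta|\le4\ell$, we obtain
\begin{align*}
\big\|\pi(|g_x-g|\mid\Gamma)\big\|
&\le\sum_\zeta\Big(z^{|\zeta|/2}\|D_\zeta f\|+z^{|\zeta|}\|\delta(U\cup\zeta)\|\Big)\le Cz^2\tilde d_x^{\,1/2},\\
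\|g_x-g\|^2
&\le C\sum_\zeta\Big(\|D_\zeta f\|^2+(2z)^{|\zeta|}\|\delta(U\cup\zeta)\|^2\Big)\le C^\ell\tilde d_x .
\end{align*}
This proves (a). For (b), reveal the sets $\zeta_x$ one after another. At each step the unrevealed contours form a gas of the same kind, so the martingale increment at $x$ has squared norm at most $C^\ell\tilde d_x$. Now sum over $x$.

For (c), the flip at $x$ maps each atom of $(\Gamma,\zeta_x)$ onto another atom and multiplies its weights by a constant. Thus $g_x^x-g_x=\pi(f^x-f\mid\Gamma,\zeta_x)$, and Jensen's inequality gives the first claim. The second follows from (a) and $d_x(g)\le2d_x(g_x)+8\|g_x-g\|^2$.
\end{proof}

Let $A=A(\Gamma)$ be the set of \emph{active} sites, those with at least two sides in $\Gamma$. Let $\chi_x$ indicate that $\Gamma$ or $\Gamma^x$ touches $x$. It is invariant under the flip at $x$, and $|\Gamma\triangle\Gamma^x|\le\chi_x(4+|\zeta_x|+|\zeta_x^x|)$. The Peierls bound for small contours gives
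\begin{equation}\label{eq:rho}
\pi\big(m_x\chi_x(1+|\zeta_x|)^4\mid\Gamma\big)\le C\rho_x,\qquad
\rho_x:=\one_{x\in A}+z\one_{\{\Gamma\text{ touches }x\}}+R^{-10}.
\end{equation}
Indeed, if $x\notin A$, then $m_x\le z^2$ or $\zeta_x\ne\varnothing$. If $\Gamma$ does not touch $x$, then $\chi_x=1$ requires $|\zeta_x|\ge\ell-4$, which has negligible conditional probability. The latter observation also shows that $\chi_x=0$ unless $\Gamma^*$ touches $x$.

We measure the motion of the large contours by
\[
\cJ_t=\sum_{x\in V}a_t(x)\,c_x\,|\Gamma\triangle\Gamma^x|^4 .
\]
Use~\eqref{eq:rates} and~\eqref{eq:rho}. In the term containing $\zeta_x^x$, flip at $x$ and use $(g^x)^2\le2g^2+2(g^x-g)^2$. This yields
\begin{equation}\label{eq:Jstatic}
\av{\cJ_t}\le C\sum_{x\in V}a_t(x)\av{\rho_x}+C\ell^4\cD(g).
\end{equation}

\subsection{A first variation inequality}

For the rest of this section and in Section~\ref{sec:time}, $V$ has side at most $2\Lambda R+1$ and $n$ is an integer with $\beta\le n\le K$.

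Let $N_v$ and $N'_v$ indicate that the vertex $v$ lies on a vertical, respectively horizontal, edge of $\Gamma$. A vertex with $N_v=1$ is \emph{straight} if it has just its two vertical edges, a \emph{crossing} if it has degree four, and a \emph{turn} otherwise. Let $A_0$ be the number of active sites all of whose corners have $N_v=0$.

A \emph{test function} is a function $\phi\colon\ZZ^2\to\mathbb R$ that vanishes on the rows not meeting $V$ and changes by at most $1$ between neighbours. In terms of its values on the four sites around a vertex $v$, define
\[
\nabla_2\phi(v)=\tfrac12(\phi_{nw}+\phi_{ne}-\phi_{sw}-\phi_{se}),\qquad
|\nabla_1\phi|(v)=\max\{|\phi_{ne}-\phi_{nw}|,|\phi_{se}-\phi_{sw}|\}.
\]
With $\omega(v)=\min_{|k|\le n}(\nabla_2\phi)^+(v+(k,0))$, put
\[
X_\phi=A_0+\sum_v\omega(v)N_v,\qquad
\cK_\phi=\sum_vN_v\big((\nabla_2\phi)^-(v)+N'_v\,|\nabla_1\phi|(v)\big),\qquad L=|\Gamma|+1 .
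\]

\begin{proposition}[First variation]\label{prop:var}
For every test function $\phi$ and $0<\lambda\le R^{-2}$,
\[
\av{X_\phi}\le C\Big\langle\frac Ln+n\cK_\phi+\lambda n^2\sum_{x\in V}\frac{\phi(x)^2\rho_x}{a_t(x)}\Big\rangle+\frac C\lambda\,\cE_t(f).
\]
\end{proposition}

\begin{proof}
We write $\lesssim$ for an inequality up to an additive error $C_\beta\cD(g)$. By Lemma~\ref{lem:small}(c), such errors are at most $\lambda^{-1}\cE_t(f)$.

\emph{Step 1: local flips.} Let $D\subseteq V$ have diameter at most $n^2$ and edge boundary $\partial D$. Let $\mathcal B$ be an event on which $\Gamma$ meets $\partial D$ and $\pi(\sigma)\le p\,\pi(\sigma^D)$, where $p\le1$ and $\sigma^D$ is $\sigma$ flipped on $D$. Flipping one site at a time gives
\begin{equation}\label{eq:flip}
\av{\one_{\mathcal B}}\le2p\av{\one_{\mathcal B^D}}+C_\beta\sum_{y\in D}d_y(g).
\end{equation}
On the image $\mathcal B^D$, the contours meeting $\partial D$ have total length at least $\ell/2$. Hence $\pi(\mathcal B^D\mid\Gamma)$ is negligible unless $\Gamma$ meets $\partial D$.

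\emph{Step 2: crossings are rare.} Partition the vertices into squares of side $n^2$ so that at most $|\Gamma|/n^2$ edges of $\Gamma$ join different squares. Remove these edges, and one edge from each cycle of $\Gamma$ inside a square. What remains is a forest. If $k$ edges were removed, it has at most $2k$ leaves, and so $\Gamma$ has at most $4k$ crossings. Apply~\eqref{eq:flip} to the interior of each cycle $\gamma$ of diameter at most $n^2$, with $p=z^{|\gamma|}$. Summing over $\gamma$ gives
\begin{equation}\label{eq:cross}
\av{\#\text{crossings}}\lesssim C(n^{-2}+z)\av L\le Cn^{-2}\av L .
\end{equation}

\emph{Step 3: turns produce straight vertices.} From a turn $v$, follow $\Gamma$ horizontally to the next vertex $v'$ with $N_{v'}=1$, at distance $k$. At most $2L/n$ turns have $k>n$, and each crossing is $v'$ for at most two turns. In the remaining cases, let $D$ be the $k$ sites along this segment, on the side of the vertical edge at $v$. Then $D\subseteq V$, and at least $k+1$ of the $2k+2$ edges of $\partial D$ are in $\eta$.

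If more than $k+1$ are in $\eta$, use~\eqref{eq:flip} with $p=z^2$. The total contribution is $\lesssim Czn^2\av L$. Otherwise the flip preserves the weight and leaves $v'$ with just its two vertical edges. After the flip, $v'$ is a straight vertex of $\Gamma$ or lies on a small contour. The latter has probability at most $z$ given $\Gamma$, and again contributes at most $Czn^2\av L$. Each $v'$ arises from at most $4n$ pairs $(v,D)$.

Finally, a site counted in $A_0$ and its right neighbour both have their top and bottom sides in $\Gamma$. So~\eqref{eq:flip} applies to this pair with $p=z^2$. Altogether,
\begin{equation}\label{eq:turns}
\av{X_\phi}\lesssim Cn\Big\langle\sum_{v\text{ straight}}(\nabla_2\phi)^+(v)\Big\rangle+\frac Cn\av L .
\end{equation}

\emph{Step 4: an exact identity.} Let $\eta_N,\eta_S,\eta_E,\eta_W$ indicate which sides of $x$ are in $\eta$. With $\epsilon=z^2/(1-z^2)$, put
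\[
w_x=(\eta_N-\eta_S)(\eta_E+\eta_W+2\epsilon),\qquad W(\eta)=\sum_x\phi(x)w_x .
\]
The function $w_x$ is a linear combination of the four rotations of K\"unsch's rates. Since $\epsilon=z^2(1+\epsilon)$,
\begin{equation}\label{eq:anti}
\pi(\sigma)w_x(\sigma)=-\pi(\sigma^x)w_x(\sigma^x),\qquad |w_x|\le3m_x\qquad(x\in V).
\end{equation}
Sites outside $V$ do not contribute to $W$, so $\pi(W)=0$.

Let $\mathsf l,\mathsf r,\mathsf u,\mathsf d$ indicate the edges of $\eta$ going left, right, up and down from a vertex $v$. Collecting the coefficient of each $\phi(x)$ shows that $W=\sum_vW_v$, where
\[
W_v=\phi_{sw}(\mathsf{ld}-\tfrac{\mathsf d}2+\epsilon\mathsf l)
+\phi_{se}(\mathsf{rd}-\tfrac{\mathsf d}2+\epsilon\mathsf r)
-\phi_{nw}(\mathsf{lu}-\tfrac{\mathsf u}2+\epsilon\mathsf l)
-\phi_{ne}(\mathsf{ru}-\tfrac{\mathsf u}2+\epsilon\mathsf r).
\]
In particular, $W$ is additive over contours and $|W(\gamma)|\le C|\gamma|$. Up to an error $2\epsilon$, the term $W_v$ equals $\nabla_2\phi$ at a straight vertex, equals $-\nabla_2\phi$ at a crossing, is at most $|\nabla_1\phi|$ in absolute value at a turn, and vanishes at a vertex with only horizontal edges. Therefore
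\begin{equation}\label{eq:straight}
\sum_{v\text{ straight}}(\nabla_2\phi)^+(v)\le W(\Gamma)+\cK_\phi+\#\text{crossings}+CzL .
\end{equation}
Now $\pi(W\mid\Gamma)=W(\Gamma)+\sum_\gamma p_\Gamma(\gamma)W(\gamma)$. At $\Gamma=\varnothing$ this is negligible, because $\pi(W)=0$ and $\pi(\Gamma\neq\varnothing)$ is negligible. Lemma~\ref{lem:small}(d) thus gives
\begin{equation}\label{eq:WGamma}
\av{W(\Gamma)}\le\av{W(\eta)}+Cz\av L .
\end{equation}

\emph{Step 5: bounding $\av{W(\eta)}$.} When $\chi_x=0$ we have $g^x=g$. So by~\eqref{eq:anti},
\[
\av{w_x}=\pi(g_x^2w_x\chi_x)+\pi\big((g^2-g_x^2)w_x\chi_x\big).
\]
By~\eqref{eq:anti}, Lemma~\ref{lem:small}(c) and~\eqref{eq:rho}, the first term is in absolute value at most
\[
3\pi\big(m_x\chi_x|g_x^x-g_x|\,|g_x|\big)\le Cd_x(f)^{1/2}\big(\av{\rho_x}^{1/2}+\|g_x-g\|\big).
\]
The second is at most $6\pi(\chi_x|g|\,|g_x-g|)+3\|g_x-g\|^2$. When $\Gamma$ touches $x$, we use the first bound of Lemma~\ref{lem:small}(a). When it does not, $\pi(\chi_x\mid\Gamma)$ is negligible and we use the second. We get
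\[
|\av{w_x}|\le C\sqrt{\av{\rho_x}\big(d_x(f)+z\tilde d_x\big)}+CR^{1/10}\tilde d_x .
\]
Since $zK\le1$, we have $\sum_xa_t(x)(d_x(f)+z\tilde d_x)\le C\cE_t(f)$. Also $|\phi|\le CR$. Hence
\[
n|\av{W(\eta)}|\le C\lambda n^2\sum_{x\in V}\frac{\phi(x)^2\av{\rho_x}}{a_t(x)}+\frac C\lambda\,\cE_t(f).
\]
Together with \eqref{eq:cross}, \eqref{eq:turns}, \eqref{eq:straight} and~\eqref{eq:WGamma}, this proves the proposition.
\end{proof}

\section{Time averages}\label{sec:time}

We pass to trajectories with two devices familiar from hydrodynamic limits: a Feynman--Kac bound (see~\cite{KL}) and the forward--backward martingale decomposition of Lyons and Zheng~\cite{LZ}.

\begin{lemma}[Feynman--Kac bound]\label{lem:FK}
Let $0<\lambda\le R^{-2}$. For $0\le t<T$, let $X_t\in[0,R^{3/2}]$ be a function of $(\sigma,h)$ and $Y_t\in[0,1/\lambda]$ a function of $\Gamma$. Suppose that $\av{X_t}\le C\av{Y_t}+C\lambda^{-1}\cE_t(f)$ for all $f$. Then, for each $\alpha\in[0,1]$, the stationary chain satisfies
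\[
\EE\exp\Big(\lambda\sum_{t<T}\big[cX_t(\sigma_{t+\alpha},h_t)-Y_t(\Gamma_t)-Y_t(\Gamma_{t+1})\big]\Big)\le1 .
\]
By Jensen's inequality, the same holds with $X_t$ averaged over $\alpha$.
\end{lemma}

\begin{proof}
For a function $f$, let $\hat g=\pi(P_tf\mid\Gamma)$. Lemmas~\ref{lem:step} and~\ref{lem:small}(b) give
\begin{equation}\label{eq:close}
\|U_\alpha f-\hat g\|^2\le R^{1/5}\Delta_t(f),
\end{equation}
and this holds in any square of side at most $5R^3$. Apply the hypothesis to $P_tf$, and note that $\pi(Y_t\hat g^2)\le\pi(Y_t(P_tf)^2)$. With Lemma~\ref{lem:step}, this gives
\[
\lambda\pi\big(X_t(U_\alpha f)^2\big)\le C\lambda\pi(Y_tf^2)+C\Delta_t(f).
\]
Since $P_t$ is positive semidefinite, $\pi(f_1P_tf_2)\le\frac12\sum_i(\|f_i\|^2-\Delta_t(f_i))$. Also $e^{c\lambda X_t}-1\le2c\lambda X_t$. For small $c$, it follows that
\[
\pi\big((U_\alpha f_1)\,e^{c\lambda X_t}\,(U_{1-\alpha}f_2)\big)\le\tfrac12\sum_{i=1,2}\pi\big((1+\lambda Y_t)f_i^2\big).
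\]
So the weighted kernel of step $t$, multiplied on both sides by $e^{-\lambda Y_t}$, has norm at most $1$. Multiply these kernels over $t$.
\end{proof}

\begin{lemma}[Forward--backward bound]\label{lem:LZ}
Consider a Markov process and finitely many time intervals, during each of which it is a stationary reversible jump process. On each interval, let $G$ be a function of the state with jumps of size at most $1/\lambda$. Let $\cI$ be the sum of all these jumps of $G$, and $\cQ$ the time integral of $\sum\text{rate}\times(\text{jump of }G)^2$. Then
\[
\PP\big(|\cI|\ge\lambda\cQ+u/\lambda\big)\le2e^{-u}.
\]
\end{lemma}

\begin{proof}
Let $M$ and $\hat M$ be the compensated sums of jumps for the process and for its time reversal. The compensators agree, so $2\cI=M-\hat M$. Since $e^y-1-y\le y^2$ for $|y|\le1$, the variables $e^{\pm\lambda M-\lambda^2\cQ}$ and $e^{\pm\lambda\hat M-\lambda^2\cQ}$ have mean at most $1$. By Cauchy--Schwarz, so does $e^{\pm\lambda\cI-\lambda^2\cQ}$.
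\end{proof}

For functions $X_t$ of $\Gamma$, write
\[
\overline X=\frac1T\sum_{t<T}\big(X_t(\Gamma_t)+X_t(\Gamma_{t+1})\big).
\]

\begin{proposition}[First variation along a trajectory]\label{prop:time}
Let $\ell\le s\le R$ and let $\phi=(\phi_t)_{t<T}$ be test functions. For any schedule, outside an event of probability $Ce^{-\beta^2s}$, the stationary chain in $V$ has $|\Gamma^*|\le\beta s$ throughout $[0,T]$ and
\begin{equation}\label{eq:time}
\overline{X_\phi}\le C\bigg(\frac{\beta s}n+n\overline{\cK_\phi}
+\frac{n^3}{\beta^{93}}\,\overline{\sum_{x\in A}\frac{\phi_t(x)^2}{R^2}\frac z{a_t(x)}}\bigg).
\end{equation}
The same holds with the two axes exchanged. When $s=R$, we may also require
\begin{equation}\label{eq:J}
\int_0^T\cJ\,dt\le CzT\Big(\overline{\textstyle\sum_{x\in A}a_t(x)/z}+\sqrt z\,R\Big).
\end{equation}
\end{proposition}

\begin{proof}
By reversibility, the chain visits a given set with probability at most $1+T|V|$ times its measure. So the bound on $|\Gamma^*|$ follows from~\eqref{eq:peierls}.

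Apply Lemma~\ref{lem:FK} with $\lambda=\beta n/T$, with $X_t=X_{\phi_t}\one_{|\Gamma^*|\le\beta s}$, and with $Y_t$ the expression in angle brackets in Proposition~\ref{prop:var}. Here $\lambda\le z\beta^7R^{-2}$ and $\lambda Y_t\le z\beta^C\le1$. By Markov's inequality, $\overline X\le C\overline Y+C\beta s/n$ outside an event of probability $2e^{-\beta^2s}$. The last two terms of $\rho_x$ contribute at most $z\beta^Cs\le s/n$. This gives~\eqref{eq:time}.

For~\eqref{eq:J}, take $\lambda=1/(\beta R^2)$, $Y_t=z^{-1}\sum_xa_t(x)\rho_x$ and $X_t=z^{-1}\cJ_t\one_{|\Gamma^*|\le\beta R}$, which is at most $C\beta R\ell^4$. The hypothesis of Lemma~\ref{lem:FK} follows from~\eqref{eq:Jstatic}. Average over $\alpha$ and apply Markov's inequality.
\end{proof}

If the initial law has density at most $e^{C\beta s}$ with respect to $\pi_V$, these conclusions fail only with negligible probability.

\section{Steering a droplet}\label{sec:steer}

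A \emph{stage} of scale $R$ is a time interval of length $T$, which we relabel $[0,T]$. Ideally, the rates during a stage are slow on $B_{R/16}$ and fast on $B_{\Lambda R}\setminus B_{R/8}$. Let $\cF_t$ be the set of sites where $a_t$ violates this prescription.

\begin{definition}[Good schedule]
A schedule is \emph{good} for a stage if, both for $V=B_{R/16}$ and for $V=B_{\Lambda R}$, the stationary chain in $V$ satisfies
\[
\PP\big(\overline{|A\cap\cF|}>\beta^2R/K\big)\le e^{-\beta^2R/2}.
\]
\end{definition}

\subsection{Survival in the slow region}

\begin{proposition}[Survival]\label{prop:survive}
Let $r=R/16$ and let the schedule be good. Start from $\pi^-$ on $B_r$ and from plus spins elsewhere. Then $\EE H(\sigma_T)\le\pi^-(H)+R^{-1}$ for every increasing $[0,1]$-valued function $H$ of the spins in $B_{r/2}$.
\end{proposition}

\begin{proof}
By monotonicity we may use the chain in $V=B_r$, of side $p=2r+1$. The initial law is a mixture of Ising measures in $V$ with various boundary conditions. Its density with respect to $\pi_V$ is therefore decreasing. The maximum is attained at the all-minus configuration, and is at most $\pi_V(\text{all plus})/\pi_V(\text{all minus})=z^{-4p}$. As in~\cite{PW}, monotone self-adjoint kernels keep the density decreasing, and they preserve the bound. By~\eqref{eq:peierls}, except with negligible probability,
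\begin{equation}\label{eq:length}
|\Gamma_T|\le4.01\,p .
\end{equation}

Let $G=|\Int\Gamma|$. Under $\pi^-$, the probability that a large contour surrounds some site of $V$ is negligible. For a site at distance more than $2\ell$ from $V^c$, the small contours around it are unaffected by setting the spins outside $V$ to plus. By parity, all such sites then lie in $\Int\Gamma_0$.

A flip changes $G$ by at most $|\Gamma\triangle\Gamma^x|^2\le C\ell^2$. By~\eqref{eq:J} and goodness,
\[
\cQ\le CzT\beta^2R/K\le C\beta^{-4}R^3 .
\]
Apply Lemma~\ref{lem:LZ} with $\lambda=\beta^3/R$ and $u=\beta^2R$, and use the density bound. Except with negligible probability, $|V\setminus\Int\Gamma_T|\le Cp^2/\beta$. Hence all but $Cp/\beta$ of the rows and columns of $V$ meet $\Int\Gamma_T$ within distance less than $r/4$ of each of their two ends. Each such line crosses $\Gamma_T$ at least twice.

Suppose that a plus path joins $V^c$ to $B_{r/2}$. It avoids $\Int\Gamma_T$, and inside $B_{3r/4}$ it meets at least $r/4$ rows or at least $r/4$ columns. Apart from the exceptional ones, these lines cross $\Gamma_T$ at least four times. Thus $|\Gamma_T|\ge4p+r/2-Cp/\beta$, contradicting~\eqref{eq:length}.

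So, except with negligible probability, the plus cluster of $V^c$ misses $B_{r/2}$. Given this cluster, the other spins follow an Ising measure with minus boundary condition, tilted by a decreasing density. By the FKG inequality, they are dominated by $\pi^-$.
\end{proof}

\subsection{Erosion in the fast region}

We do not remove every outlying droplet in one stage. We only keep their total size small.

\begin{definition}[Admissible set]
A set $S=\partial_R\cup S_0$ is \emph{$R$-admissible} if $S_0\cap B_R=\varnothing$, $|S_0|\le\beta^{-8}R$, and every connected component of $S$ has at least $\ell/4$ sites.
\end{definition}

Call a square $Q$ \emph{heavy} for $S$ if its side lies in $[\ell,100|S\cap Q|]$. Let $Z(S)$ be the union of the heavy squares.

\begin{lemma}[Confinement]\label{lem:confine}
Let $S$ be finite, with all components of size at least $\ell/4$, and let $V$ be a square or $\ZZ^2$. For $x\in V\setminus Z(S)$, the marginals at $x$ of the ordered measures $\pi_V^S\preceq\pi_V\preceq\pi_{V\cap(x+B_\ell)}$ differ negligibly.
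\end{lemma}

\begin{proof}
The square $y+B_\ell$ is heavy for each $y\in S$, so $x+B_\ell$ misses $S$. Reveal the minus clusters that meet its complement. By monotonicity, it suffices to show that $x$ belongs to one of them with negligible $\pi_V^S$-probability.

If it does, the outer boundary $\gamma$ of its cluster has length $k\ge\ell$. The set $\Int\gamma$ lies in a square of side $k$ that contains $x$ and so is not heavy. Flip $\Int\gamma$ and reset its sites in $S$ to minus. This map is injective and lowers $|\eta|$ by at least $k-4k/100$. The probability is thus at most $\sum_{k\ge\ell}k^24^kz^{k/2}$.
\end{proof}

\begin{proposition}[Erosion]\label{prop:erode}
Let the schedule be good, and start from $\pi^S$ with $S$ an $R$-admissible set. For every increasing $[0,1]$-valued function $H$ of the spins in $B_{R^3/4}$,
\[
\EE H(\sigma_T)\ge\inf\{\pi^{S'}(H):S'\text{ is $(R/2)$-admissible}\}-R^{-1/5}.
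\]
\end{proposition}

\begin{proof}
We discard events of negligible probability without further mention. In particular, two ordered configurations agree on a set of polynomial size if their one-site marginals there differ negligibly.

\emph{Step 1: pieces.} The heavy squares meeting $B_R$ lie in $B_{901R}$. By the Vitali covering lemma, the others are covered by squares of side at least $\ell$ and total side at most $C|S_0|$. Enlarge these squares and $B_{901R}$ by $2\ell$ in each direction. Then repeatedly replace two intersecting rectangles by their bounding rectangle, which does not increase the total perimeter.

We obtain disjoint rectangles $Q_0,Q_1,\dots$ that contain $Z(S)$ at depth at least $2\ell$, with $B_R\subseteq Q_0\subseteq B_{1000R}$. For $i\ge1$, let $s_i$ be the perimeter of $Q_i$ plus $|S\cap Q_i|$. Then $s_i\ge\ell$ and $\sum_{i\ge1}s_i\le C\beta^{-8}R$. Let $V_i=x_i+B_{4s_i}$ for some $x_i\in Q_i$. Put $s_0=R$ and $V_0=B_{\Lambda R}$.

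\emph{Step 2: decoupling.} Choose a centred square $V$ of radius in $[R^3,2R^3]$ whose boundary cuts no $V_i$, and drop the pieces outside it. Some ring of radius in $[R^3/2,3R^3/4]$ misses $Z(S)$. By Lemma~\ref{lem:confine} on this ring and the Markov property, $\pi^S$ and $\pi_V^S$ are negligibly close on $B_{R^3/2}$. Since $T\le R^3/4$, we may take $\sigma$ to be the chain in $V$ started from $\pi_V^S$.

Let $\sigma^i\ge\sigma$ be the chain in $V_i$ started from $\pi_{V_i}^{S\cap Q_i}$. Both chains lie between the stationary chain in $V$ with $S$ frozen and the stationary chain in $V_i$. By Lemma~\ref{lem:confine}, they agree on the boundary sites of $Q_i$ at all integer times. By the Markov property of the initial measures, they agree on $Q_i$ at time $0$. Hence they agree on $Q_i$ at all integer times up to $T$.

Similarly, $\sigma$ agrees outside $Z(S)$ with the stationary chain in $V$, which has no large contour. So its large contours stay within distance $\ell+3$ of $Z(S)$. The same argument, with $V_i$ and $S\cap Q_i$, keeps the large contours of $\sigma^i$ inside $Q_i$. Thus $\Gamma(\sigma_t)=\bigcup_i\Gamma(\sigma_t^i)$.

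The initial density of $\sigma^i$ with respect to $\pi_{V_i}$ is at most $(2z^{-4})^{|S\cap Q_i|}\le e^{C\beta s_i}$. So Proposition~\ref{prop:time} applies to $\sigma^i$ with $s=s_i$.

\emph{Step 3: the outer pieces.} Let $i\ge1$ and move $x_i$ to the origin. Take $\phi(x)=x_2$ for $|x_2|\le2s_i$, returning linearly to $0$ at $|x_2|=4s_i$. Then $\omega=1$ on $\Gamma$ and $\cK_\phi=0$. Use~\eqref{eq:time} and its transpose with $n=\beta^2$, and bound $z/a_t$ by $K$. This gives
\[
\overline{|\Gamma(\sigma^i)|}\le C\big(s_i/\beta+\beta^{14}s_i^3/R^2\big)\le Cs_i/\beta .
\]

\emph{Step 4: the central piece.} We use test functions that vanish on $B_{R/8}$. For these, goodness bounds the last average in~\eqref{eq:time} by $C\beta^2R$.

First let $\phi$ be an odd function of $x_2$ that vanishes on $[0,R/8]$, has slope $1$ on $[R/8,2000R]$, and then returns to $0$ with slope $-1$. Again $\cK_\phi=0$. With $n=\beta^{20}$ we get
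\begin{equation}\label{eq:vertical}
\overline{\textstyle\sum_{|v_2|>R/8}N_v}\le C\beta^{-19}R .
\end{equation}

Next let $\phi(x)=10^{-5}\psi_1(x_1)\psi_2(x_2)$. Here $\psi_1(y)=y$ for $|y|\le2000R$ and returns linearly to $0$ at $|y|=\Lambda R$. The function $\psi_2$ is $0$ for $|y|\le R/8$, is $1$ for $|y|\ge3R/16$, and is linear in between. Apply the transpose of~\eqref{eq:time} with $n=\beta^{10}$. Only vertices with $N_vN'_v=1$ and $|v_2|>R/8$ contribute to the transposed $\cK_\phi$, so~\eqref{eq:vertical} gives
\[
\overline{\textstyle\sum_{|v_2|>3R/16}N'_v}\le C\beta^{-9}R .
\]

Repeat both arguments with the axes exchanged, and add Step~3. On time average, $\Gamma(\sigma_t)$ touches at most $C\beta^{-9}R$ sites outside $B_{R/2}$. Let $S(\Gamma)$ consist of these sites and $\partial_{R/2}$. Its components automatically have at least $\ell/4$ sites. Call $\Gamma$ \emph{thin} if $S(\Gamma)$ is $(R/2)$-admissible. Then $\Gamma_t$ is thin for at least half of the times $t<T/2$.

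\emph{Step 5: stopping in conditional equilibrium.} At each $t<T/2$ at which $\Gamma_t$ is thin, stop with probability $p=R^{1/10}/T$. The probability of never stopping is negligible. Let $F_t$ be the density, with respect to $\pi=\pi_V$, of the law of $\sigma_t$ restricted to not having stopped before $t$. Put $f_t^2=(1-p\one_{\rm thin})F_t$ with $f_t\ge0$, so that $F_{t+1}=P_t(f_t^2)$.

The quantity $\pi(F\log F)$ is at least $-1$, and is initially at most $C\beta R$. Passing from $F_t$ to $f_t^2$ raises it by at most $p$. Applying $P_t$ lowers it by at least $\|f_t\|^2-\|P_tf_t\|^2$, by the inequality $\operatorname{Ent}(f^2)\ge\operatorname{Var}(f)$ for $f\ge0$ under each measure $P_t(\sigma,\cdot)$. Hence $\sum_t\Delta_t(f_t)\le C\beta R$. By~\eqref{eq:close} with $\alpha=0$ and Cauchy--Schwarz,
\[
p\sum_{t<T/2}\pi\big(|F_t-\pi(F_t\mid\Gamma)|\big)\le CpR^{1/10}\sum_{t<T/2}\Delta_t(f_t)^{1/2}\le CpR^{1/10}\sqrt{\beta RT}\le R^{-1/4}.
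\]
Up to this error, given the stopping time and $\Gamma$, the stopped configuration has law $\pi(\cdot\mid\Gamma)$.

By the Peierls bound, $\pi(\cdot\mid\Gamma)$ is negligibly close to $\pi$ conditioned only on the state of the edges at the vertices of $\Gamma$. This event depends only on the sites touched by $\Gamma$. So the conditioned measure dominates $\pi_V^{S(\Gamma)\cup B_{R/2}}$.

Run the remaining steps, at least $T/2$ of them, from the latter measure with $S(\Gamma)$ frozen to minus. This gives a lower bound on the chain. Outside $\partial_{R/2}$ the frozen chain is stationary. Inside, it evolves independently and relaxes by Lemma~\ref{lem:relax}. Its final law is therefore negligibly close to $\pi_V^{S(\Gamma)}$, which dominates $\pi^{S(\Gamma)}$.
\end{proof}

\subsection{Concatenating the stages}\label{sec:episodes}

Fix a sufficiently large scale $R_*$, and define
\[
H_*=|B_{R_*^2}|^{-1}\sum_{x\in B_{R_*^2}}\one_{\sigma_x=+},\qquad
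\mathsf f=H_*-\one_{\sigma_{(0,0)}=+}.
\]
Every Gibbs measure of the planar Ising model is a mixture of $\pi^+$ and $\pi^-$~\cite{Aizenman,Higuchi}. Hence $\mathsf f$ has mean zero under all of them.

Set $t_0=r_0=0$, and recursively choose a scale $R_j$ that is sufficiently large in terms of $t_{j-1}$ and $r_{j-1}$. The $j$th \emph{episode} starts at time $R_j/2$. It consists of consecutive stages of scales $R_j,R_j/2,\dots,R_*$. Let $t_j$ be its final time and $r_j=t_j+R_*^2$. Let $\sigma^\circ$ be the configuration that is minus exactly on $\bigcup_{j\ge1}(B_{R_j}\setminus B_{r_{j-1}})$.

\begin{proposition}[Punctual droplets]\label{prop:episode}
Start from $\sigma^\circ$. If the schedule is good for every stage of the $j$th episode, then $\EE\,\mathsf f(\sigma_{t_j})\ge0.9$.
\end{proposition}

\begin{proof}
Write $R=R_j$. Influence travels at most one site per step, so we may set all initial spins outside $B_R$ to plus. The initial state then dominates $\pi^{B_R}$. Freeze $\partial_R$ and use Lemma~\ref{lem:relax}. Up to a negligible error, the law at time $R/2$ dominates $\pi^{\partial_R}$.

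Apply Proposition~\ref{prop:erode} to each stage, from the last to the first. At each stage, take for $H$ the expected final value of $H_*$ given the configuration at the end of that stage. This function is increasing and has the required base. We get
\[
\EE H_*(\sigma_{t_j})\ge\inf_S\pi^S(H_*)-CR_*^{-1/5},
\]
where $S$ runs over $(R_*/2)$-admissible sets. For these, $|Z(S)|\le CR_*^2$ by the covering in Step~1 above. So Lemma~\ref{lem:confine} gives $\EE H_*(\sigma_{t_j})\ge0.95$.

For the other direction, take a sample of $\pi^-$ and set it to plus on $B_{r_{j-1}}$. It dominates $\sigma^\circ$ on $B_R$. Its law has density at most $R$ with respect to $\pi^-$, since $R$ is large in terms of $r_{j-1}$. By Lemma~\ref{lem:relax}, its evolution agrees on $B_{R/16}$ at time $R/2$ with the chain started from all minus, except with negligible probability. Our chain lies between the two there. So its law on $B_{R/16}$ at time $R/2$ is negligibly close to $\pi^-$. Iterating Proposition~\ref{prop:survive}, the spin at the origin is plus at time $t_j$ with probability at most $Cz+C/R_*\le0.05$.
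\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:steer}]
A schedule with $\cF_t=\varnothing$ during every stage is good. By Proposition~\ref{prop:episode}, no limit point along the times $t_j$ is a Gibbs measure.
\end{proof}

\section{A homogeneous automaton}\label{sec:pca}

\subsection{Gibbs states as memories}

We use the following weak form of G\'acs's information storage theorem~\cite{Gacs}. It is obtained by applying that theorem to the noise that replaces each symbol, independently with a small probability, by a uniformly random one.

\begin{quote}\itshape
There are a one-dimensional positive-rate PCA and a decoding map from its alphabet to $\{0,1\}$ with the following property. For every $s\in\{0,1\}^\ZZ$, there is an initial configuration from which, at every site $y$ and every time, the decoded bit equals $s_y$ with probability at least $2/3$.
\end{quote}

Let $q=2^{16}$. Taking independent copies and majority votes, we can store sequences in $\ZZ_q$ with error probability at most $z^2$. The space-time diagram of a positive-rate PCA satisfies, away from the initial row, the Gibbs equations of a shift-invariant finite-range interaction~\cite{GKLM}.

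Every such interaction on $\Omega^{\ZZ^2}$ has a sampler like that of Section~\ref{sec:dyn}. Write its weights as $\prod_x\psi(b_{x+N})$ with $\psi>0$. If $\theta$ is a strictly positive matrix sufficiently close to the identity, then
\[
\psi(b_N)=\sum_{k\in\Omega^N}\tilde\psi(k)\prod_{i\in N}\theta(k_i,b_i)
\]
for some $\tilde\psi>0$, because $\theta^{\otimes N}$ has an inverse close to the identity. This introduces hidden variables $k_x$, which are independent given $b$. Given $k$, the symbols $b_x$ are independent, with strictly positive laws.

A \emph{memory step} draws $k$ given $b$, and then resamples each $b_x$ given $k$, at rate $z$ for one unit of time. It is reversible for every Gibbs measure of the interaction.

\begin{lemma}[Planar memory]\label{lem:memory}
There are a shift-invariant finite-range interaction on some $\Omega^{\ZZ^2}$ and a map $\operatorname{dec}\colon\Omega\to\ZZ_q$ such that, for every $\tau\in\ZZ_q^\ZZ$, some Gibbs measure has the following property. If $(b_t)$ starts from this measure and evolves by memory steps, then $\one\{\operatorname{dec}(b_t(x))\ne\tau(x_1)\}$ is bounded by the sum of two nonnegative random fields, each stationary in $(x,t)$ and of mean at most $z^2$.
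\end{lemma}

\begin{proof}
Store a uniformly random $m$-periodic sequence $s$. Translate the space-time diagram and $s$ so that a uniform point of $[0,m)^2\cap\ZZ^2$ becomes the origin, and let $m\to\infty$ along a subsequence. The limit is a shift-invariant pair $(s,b)$ in which $s$ is i.i.d.\ uniform, $b$ is Gibbs given $s$, and $b(x)$ decodes to $s(x_1)$ with probability at least $1-z^2$.

Take two such pairs $(s,b)$ and $(s',b')$ with $s'=\tau-s$, conditionally independent given $s$. This is possible because $\tau-s$ is again i.i.d.\ uniform. Then $(b,b')$ is Gibbs for the sum of the two interactions. Let $\operatorname{dec}$ be the sum of the two decoded values. Each of the two error fields is stationary in space and time.
\end{proof}

\subsection{The construction}

The state of the automaton consists of a spin configuration $\sigma$, four memories $b^1,\dots,b^4$, and a field of i.i.d.\ seeds. A seed is a tuple of independent components, one for each hidden variable attached to its site. Only finitely many conditional laws of hidden variables occur. So a finite seed alphabet, with a law of full support, suffices to draw all hidden variables as local functions of the state.

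Let $\mathbf v_1=-\mathbf v_2=(1,0)$ and $\mathbf v_3=-\mathbf v_4=(0,1)$. The interaction of the $i$th memory is that of Lemma~\ref{lem:memory}, rotated so that it stores functions of $-\mathbf v_i\cdot x$. One step of $\Phi$ is as follows.
\begin{enumerate}
\item Declare $x$ slow if $\operatorname{dec}(b^1_x)-\operatorname{dec}(b^2_x)$ and $\operatorname{dec}(b^3_x)-\operatorname{dec}(b^4_x)$ both lie in $\{-1,0,1\}$ modulo $q$, and fast otherwise. Apply a spin step with these rates.
\item Translate each $b^i$ by $\mathbf v_i$.
\item Apply a memory step to each $b^i$.
\item Draw new seeds.
\end{enumerate}
The old seeds supply the hidden variables in items 1 and 3, and the resamplings use fresh randomness. Given the old state, the new symbols at different sites are therefore independent. Their laws are strictly positive and depend locally and shift-invariantly on the old state. Thus $\Phi$ is a positive-rate PCA.

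The interaction in Theorem~\ref{thm:main} is the sum of the Ising interaction, the four memory interactions, and a one-site term for the seeds. Consider the product of $\pi^+$, four shift-invariant Gibbs measures for the memories, and the law of the seeds. It is Gibbs for this interaction. It is stationary, because the spin step preserves $\pi^+$ whatever the rates are.

For the initial law, define $\tau(t)=\lfloor8t/R\rfloor\bmod q$ when $t$ belongs to a stage of scale $R$ in Section~\ref{sec:episodes}, and $\tau(t)=0$ otherwise. Let $\mu$ be the law under which $\sigma=\sigma^\circ$, the seeds are i.i.d., and the memories are independent samples of the Gibbs measures storing $\tau(-\mathbf v_i\cdot x)$. The errors at time $t$ are
\[
e^i_t(x)=\one\{\operatorname{dec}(b^i_t(x))\ne\tau(t-\mathbf v_i\cdot x)\}.
\]
The integer $\lfloor8(t+y)/R\rfloor-\lfloor8(t-y)/R\rfloor$ differs from $16y/R$ by less than $1$, and $q>16\Lambda+2$. Hence, if $t$ is more than $\Lambda R$ away from both ends of its stage,
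\begin{equation}\label{eq:faults}
\cF_t\subseteq\{x:e^i_t(x)=1\text{ for some }i\}.
\end{equation}
The memories evolve autonomously. Given their trajectory, the spins follow the scheduled dynamics of Section~\ref{sec:dyn}.

\subsection{Moving errors are harmless}

\begin{proposition}[Goodness of the produced schedule]\label{prop:good}
Start from $\mu$. For each $j$, with probability at least $0.9$, the schedule is good for every stage of the $j$th episode.
\end{proposition}

\begin{proof}
\emph{Step 1: the errors are sparse at all scales.} A stage of scale $R$ in the $j$th episode lies in $[t_j-2T,t_j]$. The boxes $B_{2\Lambda R}\times[t_j-2T,t_j]$ are nested as $R$ varies. For a nonnegative stationary field of mean $\delta$, the maximal ergodic inequality~\cite[Chapter~6]{Krengel} says that the supremum of its averages over nested boxes exceeds $y$ with probability at most $C\delta/y$. The fields of Lemma~\ref{lem:memory} remain stationary under the motion of the memories. So, with probability at least $1-Cz$, for every $i$ and every stage of the episode,
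\begin{equation}\label{eq:sparse}
\text{the average of $e^i$ over $B_{2\Lambda R}$ and over the stage is at most $z$.}
\end{equation}

Fix a stage and $V\in\{B_{R/16},B_{\Lambda R}\}$. Run the spin chain in $V$ from $\pi_V$, independently of the memories at the start of the stage. We treat $e=e^1$ and $\mathbf v=\mathbf v_1$, the other three cases being symmetric. Put $m=\Lambda R$ and $\hat e_t(x)=\frac1m\sum_{k=1}^me_t(x-k\mathbf v)$.

\emph{Step 2: the contours cannot follow the errors.} Define
\[
G=\sum_{x\in A}\ \sum_{k=0}^{m-1}(1-k/m)\,e(x-k\mathbf v).
\]
Translating $e$ by $\mathbf v$ lowers $G$ by exactly $\sum_{x\in A}(e(x)-\hat e(x))$. In the definition of $G$, we may switch to the translated field either just before or just after the spin step. Telescoping gives, for $\alpha=0$ and $\alpha=1$ respectively,
\[
\sum_{t<T}\ \sum_{x\in A(\Gamma_{t+\alpha})}\big(e_t(x)-\hat e_t(x)\big)=G_{\rm start}-G_{\rm end}+\cI,
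\]
where $\cI$ is the sum of the jumps of $G$ caused by spin flips and memory resamplings.

At all times, the joint law of spins and memories is the product of $\pi_V$ and Gibbs measures. So both kinds of resampling are stationary and reversible, and Lemma~\ref{lem:LZ} applies to the joint process. A spin flip changes $G$ by at most $2m|\Gamma\triangle\Gamma^x|\le CR\ell$. A resampling at $y$ changes it by at most $k_y$, where $k_y\le m$ and $\sum_yk_y\le m|A|$. On the event of Proposition~\ref{prop:time}, we thus have $G\le C\beta R^2$ and $\cQ\le Cz\beta R^3T$.

Take $\lambda=R^{-2}$ and $u=\beta^3R$ in Lemma~\ref{lem:LZ}. By Markov's inequality, outside a set of memory trajectories of probability $e^{-R}$, the conditional probability that its bound fails is at most $e^{-\beta^2R}$. For the remaining memory trajectories, with conditional probability at least $1-Ce^{-\beta^2R}$,
\begin{equation}\label{eq:smear}
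\overline{\textstyle\sum_{x\in A}e_t(x)}\le\overline{\textstyle\sum_{x\in A}\hat e_t(x)}+Cz\beta R .
\end{equation}

\emph{Step 3: active sites cannot concentrate on few rows.} Fix a memory trajectory satisfying~\eqref{eq:sparse}. For a vertex $v$, let $\kappa_t(v)$ be the density of errors in the two rows of $B_{2\Lambda R}$ adjacent to it. It depends only on the height of $v$, and $\hat e_t(x)\le C\kappa_t(v)$ for every corner $v$ of a site $x\in V$. Let $\kappa_t^0$ be the mean of $\kappa_t$ over the heights of the vertices of $V$. By~\eqref{eq:sparse}, its time average is at most $Cz$.

There is a test function $\phi_t$, depending only on the row, with $\nabla_2\phi_t=\kappa_t-\kappa_t^0$ at these heights. It satisfies $|\phi_t|\le C\kappa_t^0R$ and $\cK_{\phi_t}\le\kappa_t^0|\Gamma|$. Moreover,
\[
\sum_{x\in A}\hat e_t(x)\le CX_{\phi_t}+C\kappa_t^0|\Gamma| .
\]
Apply Proposition~\ref{prop:time} with $n=K$ and $s=R$. With conditional probability at least $1-Ce^{-\beta^2R}$,
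\[
\overline{\textstyle\sum_{x\in A}\hat e_t(x)}\le C\beta R/K+z\beta^CR .
\]

Combine this with~\eqref{eq:smear} and~\eqref{eq:faults}. The $CR$ times near the ends of the stage contribute at most $C\beta R^2/T$. We obtain $\overline{|A\cap\cF|}\le C\beta R/K\le\beta^2R/K$, with the conditional probability required for goodness. The discarded memory trajectories have total probability at most $Cz+Ce^{-R_*}\le0.1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $d=2$. Part (i) was checked in the construction. The spin marginal of any Gibbs measure of the interaction is an Ising Gibbs measure, so $\mathsf f$ has mean zero under it. Since $|\mathsf f|\le1$, Propositions~\ref{prop:episode} and~\ref{prop:good} give
\[
\mu(\Phi^{t_j}\mathsf f)\ge0.9\cdot0.9-0.1>1/2\qquad\text{for all }j .
\]
By Fatou's lemma, $\limsup_j(\Phi^{t_j}\mathsf f)(\xi)\ge1/2$ for some configuration $\xi$.

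For $d>2$, run independent copies of the planar automaton in the planes $\ZZ^2\times\{y\}$, $y\in\ZZ^{d-2}$, with no interaction between planes.
\end{proof}

The construction uses discrete time to translate the memories exactly, and the droplets are visible at the origin only at sparse times. It therefore does not settle the following.

\begin{question}
Does convergence to the Gibbs measures also fail for some shift-invariant, finite-range, positive-rate IPS on $\ZZ^2$ with a stationary Gibbs measure? Can such a planar PCA or IPS have a stationary measure that is not Gibbs?
\end{question}

\end{document}
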